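# Optimal codes for coverage depth: MacDonald codes, a finite-field bound, and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Draw columns of a generator matrix of an $[n,k]_q$ code $\mathcal C$ uniformly with replacement. Let $T_{\mathcal C}$ be the number of draws needed to span $\mathbb F_q^k$. The *optimal coverage depth problem* [2] asks for $\mathbb E_{\rm opt}[n,k]_q=\min_{\mathcal C}\mathbb E\,T_{\mathcal C}$ and for codes attaining it. With $H_n$ the harmonic number, write
$$\theta_j=\frac{q^j-1}{q-1},\qquad \rho=n-k\ge1,\qquad \Delta_{\rm opt}=\mathbb E_{\rm opt}[n,k]_q-n(H_n-H_\rho).$$

### Previous results

Bar-Lev et al. [1] proved that $\Delta_{\rm opt}\ge0$, with equality exactly when an MDS code exists. Gross, Grunbaum, Bertuzzo, Yaakobi and Ravagnani [3] proved that simplex, first-order Reed–Muller and Hamming codes are optimal. Kong et al. [4] independently settled the simplex case.

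Ellis, Ivan and Leader [5] showed that the uniform distribution on nonzero vectors maximizes the probability that $t$ samples are independent; see also [6]. They also showed that an affine hyperplane avoiding $0$ has the most independent $t$-subsets among sets of $q^{k-1}$ vectors. They asked which sets of other sizes contain the most bases, and noted that they knew no other nontrivial case.

For fixed $q$ and fixed rate $R=k/n\in(0,1)$, the best known bounds were
$$\frac1{q+1}-o(1)\le(1-R)\Delta_{\rm opt}\le\frac q{(q-1)^2}+o(1).$$
The lower bound is due to Wang and Yaakobi [7], and the upper bound is from [3].

### New results

For a distribution $p$ on $\mathbb F_q^k$, let $F_t(p)$ be the probability that $t$ independent samples have rank $\min(t,k)$. For a $k\times n$ matrix $G$, let $F_t(G)$ be this quantity for a uniformly random column.

Call $\mathcal C$ **strongly optimal** if it maximizes $\Pr(T_{\mathcal C}\le t)$ for every $t$ among codes of its length and dimension. This implies that it minimizes $\mathbb E\,T_{\mathcal C}$.

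A *point* is a one-dimensional subspace. For $0\le u<k$, a *MacDonald matrix* has one column for each point of $\mathbb F_q^k$ outside a fixed $u$-dimensional subspace. It generates the $[\theta_k-\theta_u,k]_q$ MacDonald code.

**Theorem 1.** For every $q$ there is $k_0(q)$ such that, for all $k\ge k_0(q)$ and all $0\le u<k$, the MacDonald code and its dual are strongly optimal. If $1\le u\le k-2$, then for each $t\ge3$ the MacDonald matrices are the only maximizers of $F_t$. In that case both codes are the unique minimizers of coverage depth, up to monomial equivalence.

The three families of [3] are the case $u=0$, its dual, and the case $u=k-1$. Theorem 1 settles all intermediate $u$. Taking $t=k$, it answers the question of [5] for all sizes $\theta_k-\theta_u$ when $k$ is large. For example, among sets of $2^k-2^u$ binary vectors, the complement of a subspace contains the most bases.

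I do not compute $k_0(q)$, and I do not settle $1\le u\le k-2$ for smaller $k$. The next two theorems need no such restriction.

**Theorem 2.** Let $1\le r\le k<n$ and $s=k-r$. Put
$$w_i=n-i\quad(0\le i<s),\qquad w_i=(n-s)\frac{q^r-q^{i-s}}{q^r-1}\quad(s\le i<k).$$
Let $X_i$ be independent geometric variables on $\{1,2,\dots\}$ with success probabilities $w_i/n$. Every $k\times n$ matrix $G$ satisfies
$$F_t(G)\le\prod_{i<t}\frac{w_i}n\quad(t\le k),\qquad F_t(G)\le\Pr(X_0+\dots+X_{k-1}\le t)\quad(t\ge k).$$
Equality holds for all $t$ if $G$ generates an $[n,k,d]_q$ code meeting the shortened Plotkin bound $d=(n-s)q^{r-1}/\theta_r$. Every such code and its dual are strongly optimal.

The choices $r=1$, $k$, $k-1$ give MDS, simplex and first-order Reed–Muller codes and their duals. So Theorem 2 contains these optimality theorems of [1, 3, 4] in every dimension. The choice $r=2$ gives new strongly optimal codes, together with their duals:

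* the ovoid codes $[q^2+1,4,q^2-q]_q$, for every $q$;
* Denniston's maximal-arc codes $[(h-1)q+h,\,3,\,(h-1)q]_q$, for $q$ even, $h\mid q$ and $2<h<q$;
* the codes $[11,5,6]_3$ and $[12,6,6]_3$, and hence both ternary Golay codes.

For the asymptotic result, put
$$\gamma_k=\sum_{j=1}^k\frac{1-q^{j-k}}{q^j-1},\qquad \gamma=\sum_{j\ge1}\frac1{q^j-1},\qquad \pi_t=\prod_{i<t}\frac{q^\rho-q^i}{q^\rho-1}.$$

**Theorem 3.** Let $\rho\ge2$. With absolute implied constants,
$$\Delta_{\rm opt}=\frac n\rho\left(\gamma_k+O\Big(\frac{\log^2\rho}\rho\Big)\right).\tag{a}$$
If $k\ge n/2$, then also
$$\Delta_{\rm opt}=\sum_{t=1}^\rho\frac nt(1-\pi_t)+O\Big(\frac{\min(\rho,\log n)^3}\rho\Big).\tag{b}$$

For $k\ge2$, both main terms are at least $n/((q+1)\rho)$. So for fixed $q$, the theorem determines $\Delta_{\rm opt}$ within a factor $1+O(\log^3n/n)$, uniformly for $2\le k\le n-2$. At fixed rate $R$ it gives
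$$\mathbb E_{\rm opt}[n,k]_q=n\ln\frac1{1-R}+\frac{\gamma-R/2}{1-R}+O\Big(\frac{\log^2n}n\Big).$$
For $q=2$, the limit of $(1-R)\Delta_{\rm opt}$ is thus $1.6066\ldots$, where the previous bounds were $1/3$ and $2$. The constant $\gamma$ is the classical overhead of random linear codes. What is new is that no linear code does asymptotically better.

## 2. Preliminaries

Replacing a redundant row of a matrix by any other vector does not decrease the rank of any set of columns. We may therefore assume that matrices have full row rank.

Let $\iota_t(B)$ be the fraction of $t$-sets of columns of a matrix $B$ that are independent. If $t$ is at most the number of rows, then $\iota_t(B)=F_t(B)\prod_{i<t}n/(n-i)$. Otherwise $\iota_t(B)=0$.

If $B$ is a parity-check matrix of $\mathcal C$, recovery is possible exactly when the unread columns of $B$ are independent. Conditional on its size, the unread set is uniform. Consequently, **if a matrix maximizes every $F_t$, then its code and the dual code are strongly optimal.**

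The expected time spent with exactly $t$ unread columns is $n/t$, independently of the order in which columns first appear. This gives the formula of [2]:
$$\mathbb E\,T_{\mathcal C}-n(H_n-H_\rho)=\sum_{t=1}^\rho\frac nt\bigl(1-\iota_t(B)\bigr).\tag1$$
Here $\iota_t(B)$ is also the fraction of $(n-t)$-sets of generator columns that span.

We use one external theorem: the basis generating polynomial of any matroid is log-concave on the positive orthant [8]. The idea of combining it with averaging over the general linear group comes from [3].

**Lemma 4.** For every $t$, the function $F_t$ is log-concave on distributions.

*Proof.* Take $L\ge t$ copies of each vector. The $t$-sets of rank $\min(t,k)$ are the bases of a matroid: a truncation if $t\le k$, and an elongation if $t\ge k$. Give each copy of $v$ the weight $p(v)/L$. As $L\to\infty$, the basis polynomial multiplied by $t!$ tends to $F_t(p)$. Log-concavity passes to the limit and to the boundary. ∎

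## 3. Proof of Theorem 2

The proof extends the device of quotienting by one column, used in [3, 5].

While the current span has dimension $i<s$, a draw increases it with probability at most $w_i/n$. Now condition on the history up to the moment the span $V$ reaches dimension $s$. Later draws induce a distribution on $\mathbb F_q^k/V\cong\mathbb F_q^r$ with some mass $z\ge s/n$ at zero.

By Lemma 4, averaging this distribution over $\mathrm{GL}(r,q)$ does not decrease any $F_t$. Under the averaged distribution, the rank rises from $j$ to $j+1$ with probability
$$(1-z)\frac{q^r-q^j}{q^r-1}\le\frac{w_{s+j}}n .$$
Both inequalities follow.

Now suppose $d=(n-s)q^{r-1}/\theta_r$, and let $V$ be spanned by $s$ independent columns. Each of the $\theta_r$ hyperplanes containing $V$ misses at least $d$ columns. Each column outside $V$ is missed by exactly $q^{r-1}$ of them. Since at most $n-s$ columns lie outside $V$, there are exactly $n-s$, and each of these hyperplanes misses exactly $d$ columns.

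The same double count shows that a subspace of codimension $j\ge1$ containing $V$ misses $d\theta_j/q^{j-1}=w_{k-j}$ columns. Also, the span of $i<s$ independent columns contains no further column, as one sees by extending them to $s$ independent columns. So for every $i<k$, each $i$-dimensional subspace spanned by columns misses exactly $w_i$ columns. This gives equality. ∎

## 4. Proof of Theorem 3

The expected number of uniform nonzero vectors needed to span $\mathbb F_q^r$ is
$$\sum_{j<r}\frac{q^r-1}{q^r-q^j}=r+\gamma_r.$$
The sequence $\gamma_r$ increases to $\gamma\le2$, and $\gamma-\gamma_r\le2(r+1)q^{-r}$.

**(a), lower bound.** Theorem 2 gives
$$\mathbb E\,T_{\mathcal C}\ge n(H_n-H_{\rho+r})+\frac{n(r+\gamma_r)}{\rho+r}.$$
Since $H_{\rho+r}-H_\rho\le r/\rho$,
$$\Delta_{\rm opt}\ge\frac n\rho\left(\gamma_r-\frac{r(r+\gamma_r)}{\rho+r}\right).$$
Now take $r=\min(k,\lceil\log_q\rho\rceil)$.

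**(a), upper bound.** Choose the generator columns independently and uniformly among the nonzero vectors. Let $k+Y$ be the number of such vectors needed to span. Then $\mathbb EY=\gamma_k$, and a union bound over hyperplanes gives $\Pr(Y>j)\le2^{-j}$. Average (1) and use $\rho/(\rho-j)\le1+j(j+1)/\rho$ for $j<\rho$. This gives
$$\Delta_{\rm opt}\le\sum_{j<\rho}\frac n{\rho-j}\Pr(Y>j)\le\frac n\rho\bigl(\gamma_k+O(1/\rho)\bigr).$$

**(b).** Independent uniform nonzero parity-check columns give $\mathbb E\,\iota_t=\pi_t$. The upper bound follows from (1).

For the lower bound, apply Theorem 2 to an arbitrary $\rho\times n$ parity-check matrix, with $r=\min(\rho,\lceil\log_qn\rceil)$ and $s=\rho-r$. For $t=s+j$ with $1\le j\le r$, it gives
$$\iota_t\le\pi'_j\prod_{i<j}\frac{n-s}{n-s-i}\le\pi'_j+O(j^2/n),\qquad\text{where }\pi'_j=\prod_{i<j}\frac{q^r-q^i}{q^r-1}.$$
If $s=0$, then $\pi_t=\pi'_j$. If $s>0$, then $q^{-r}\le1/n$ and
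$$\pi_t\ge\prod_{i<t}(1-q^{i-\rho})\ge(1-q^{-r})^{j+1}\pi'_j.$$
In both cases $\iota_t-\pi_t\le O(j^2/n)$. Since $j/(s+j)\le r/\rho$, these terms contribute an error $O(r^3/\rho)$ to (1).

For $1\le t\le s$, we have $\iota_t-\pi_t\le q^{t-\rho}\le2^{t-s}/n$. These terms contribute at most $\sum_{t\le s}2^{t-s}/t=O(1/s)=O(r/\rho)$. ∎

## 5. Proof of Theorem 1

The cases $u=0$ and $u=k-1$ follow from Theorem 2, so assume $1\le u\le k-2$. In this section $k$ is large. The positive constants $c,C$, and all implied constants, depend only on $q$.

We approximate $F_t$ in terms of an energy $W$ that depends only on the weight distribution. We then show that MacDonald codes minimize $W$ by a margin larger than the approximation error.

### 5.1 Notation

Put $P=\theta_k$ and $n=P-\theta_u$, so that $q^{k-1}\le n\le P\le q^k$. Put $\eta=\prod_{i\ge1}(1-q^{-i})>0$. Distributions are now on the $P$ points. Let $p_0$ be uniform. For a $u$-dimensional subspace $U$, let $p_U$ be uniform on the points outside $U$.

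For a real function $h$ on points, let $h(V)$ be its sum over the points in $V$, let $h_{\rm tot}$ be its total sum, and let $\|h\|$ be its Euclidean norm. For a hyperplane $H$, put $\hat h(H)=qh(H)-h_{\rm tot}$. Counting hyperplanes through given subspaces gives
$$q^{\operatorname{codim}V}h(V)=h_{\rm tot}+\sum_{H\supseteq V}\hat h(H),\qquad \sum_H\hat h(H)^2=q^k\|h\|^2-(q-1)h_{\rm tot}^2.\tag2$$
In particular, $\sum_H\hat h(H)=-h_{\rm tot}$.

Fix $t\ge3$. For a distribution $p$, put $\beta_H=qp(H)-1$ and $\beta^+=\max(0,\max_H\beta_H)$. Define
$$\ell=\sum_H\beta_H^2=q^k\|p-p_0\|^2+\frac1P,\qquad \sigma=\sqrt{\ell/P}\ge\frac1P,$$
$$M=(1+\theta_3\beta^+)^t,\qquad W=\sum_H\bigl((1+\beta_H)^t-1-t\beta_H\bigr).$$
All of these are functions of $p$.

### 5.2 Approximation by the energy

**Lemma 5.** There is a number $\lambda=\lambda(q,k,t)>0$ such that $\Phi=F_t/\lambda+W$ satisfies
$$|D^2\Phi(p)[h,h]|\le Ct^3M\sigma\,q^k\|h\|^2$$
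for every distribution $p$ and every $h$ with $h_{\rm tot}=0$.

*Proof.* In this proof put $s=t-2$, $r=k-\min(t,k)+2$ and $\kappa=q^{-r-s}=q^{-\max(t,k)}$. Let $V_l$ be the span of $l$ samples from $p$.

*Step 1: the rank inside a subspace.* Let $Y$ have codimension $j\in\{1,2\}$. Let $\nu_j(i)$ be the probability that $s$ uniform vectors of $Y$ span a subspace of codimension $i$ in $\mathbb F_q^k$. We claim that
$$\Pr(V_s\subseteq Y,\ \operatorname{codim}V_s=i)=p(Y)^s\nu_j(i)+O(q^{-js}tM\sigma).\tag3$$

Put $\mu=1+\theta_3\beta^+$. By (2), a subspace of codimension $i\le3$ has mass at most $q^{-i}\mu$. Also by (2), for $V\subseteq Y$,
$$p(V)=p(Y)q^{j-\operatorname{codim}V}+q^{-\operatorname{codim}V}\sum_{H\supseteq V,\ H\not\supseteq Y}\beta_H.$$
Let $x_l$ be the row vector with entries $\Pr(V_l\subseteq Y,\ \operatorname{codim}V_l=i)$. Let $\Pi$ be the transition matrix of the codimension under uniform sampling of vectors from $Y$. Then $x_{l+1}=p(Y)x_l\Pi+\epsilon_l$, where, since $\operatorname{codim}V_l\ge k-l$,
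$$\|\epsilon_l\|_1\le2q^{l-k}\sum_{H\not\supseteq Y}|\beta_H|\,p(Y\cap H)^l\le2\sigma(q^{-j}\mu)^l.$$
The last step uses $\sum_H|\beta_H|\le P\sigma$. As $\Pi$ is stochastic, the total error after $s$ steps is at most $2s\sigma(q^{-j}\mu)^{s-1}$. This proves (3).

*Step 2: the Hessian.* We have $D^2F_t[h,h]=t(t-1)\,\mathbb E\,Q(V_s)$, where
$$Q(V)=\sum_{x,y}h(x)h(y)\,\mathbf 1[\dim(V+x+y)=\min(t,k)].$$

Suppose $V$ has codimension $r$. Put $z=h(V)$, and let $h'$ be the pushforward of $h$ to the points of $\mathbb F_q^k/V$. Then $h'_{\rm tot}=-z$ and $Q(V)=z^2-\|h'\|^2$. The transform of $h'$ at $H/V$ is $\hat h(H)-(q-1)z$. So (2) gives $\|h'\|^2=q^{-r}\sum_{H\supseteq V}\hat h(H)^2-(q-1)z^2$, and
$$Q(V)=q^{1-2r}\Big(\sum_{H\supseteq V}\hat h(H)\Big)^2-q^{-r}\sum_{H\supseteq V}\hat h(H)^2.$$

If $V_s$ is a hyperplane, which requires $t>k$ and hence $r=2$, then $Q(V_s)=-q^{-2}\hat h(V_s)^2$. In all other cases $Q(V_s)=0$. Therefore
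$$\mathbb E\,Q(V_s)=-\sum_Ha_H\hat h(H)^2+\sum_{H\ne H'}a_{HH'}\hat h(H)\hat h(H'),$$
where
$$a_H=(q^{-r}-q^{1-2r})\Pr(V_s\subseteq H,\ \operatorname{codim}V_s=r)+q^{-2}\Pr(V_s=H),$$
$$a_{HH'}=q^{1-2r}\Pr(V_s\subseteq H\cap H',\ \operatorname{codim}V_s=r).$$

*Step 3: diagonal terms.* By (3),
$$a_H=\lambda(1+\beta_H)^s+O(\kappa tM\sigma),\qquad \lambda:=\kappa\bigl((1-q^{1-r})\nu_1(r)+\nu_1(1)\bigr).$$
If $t\le k$, then $\nu_1(r)\ge\eta$ and $\nu_1(1)=0$. If $t>k$, then $\nu_1(1)\ge\eta$. Thus $\lambda\ge\eta\kappa/2$.

*Step 4: off-diagonal terms.* Put $B_{HH'}=\sum_{H''\supseteq H\cap H'}\beta_{H''}$, a sum of $q+1$ terms. By (2) and (3),
$$a_{HH'}=q\kappa^2\nu_2(r)+O\bigl(\kappa^2tM(\sigma+|B_{HH'}|)\bigr).$$
Each $H''$ occurs for $O(P)$ pairs, so $\sum_{H\ne H'}B_{HH'}^2\le CP\ell=CP^2\sigma^2$. Since $\kappa P\le1$, the matrix of error terms has Frobenius norm $O(\kappa tM\sigma)$.

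Since $\sum_H\hat h(H)=0$, the constant term contributes $-q\kappa^2\nu_2(r)\sum_H\hat h(H)^2$. This is within the same error, because $\kappa\le\sigma$.

Finally, $D^2W[h,h]=t(t-1)\sum_H(1+\beta_H)^s\hat h(H)^2$, which cancels the main diagonal term in $D^2\Phi$. The lemma follows from $\sum_H\hat h(H)^2=q^k\|h\|^2$. ∎

**Lemma 6.** Let $\Omega$ be a convex set of distributions containing $p_0$ and $p_U$, on which $t^3M\sigma\le\varepsilon$. For $p\in\Omega$,
$$|\Phi(p)-\Phi(p_0)|\le C\varepsilon\,\ell(p).\tag4$$
If also $np$ is integer valued, then
$$|\Phi(p)-\Phi(p_U)|\le C\varepsilon\,q^k\|p-p_U\|^2.\tag5$$

*Proof.* The function $\Phi$ is $\mathrm{GL}(k,q)$-invariant. Its derivative at $p_0$ therefore vanishes in all directions of sum zero, and Taylor's theorem gives (4).

The stabilizer of $U$ is transitive on the points inside $U$ and on those outside. So there is a number $\alpha$ with $D\Phi(p_U)[h]=\alpha h(U)$ whenever $h_{\rm tot}=0$.

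For $h_0=p_U-p_0$, we have $h_0(U)=-\theta_u/P$ and $\|h_0\|^2=\theta_u/(nP)$. Integrating Lemma 5 from $p_0$ to $p_U$ thus gives $|\alpha|\le C\varepsilon q^k/n$.

For $h=p-p_U$, integrality gives $0\le h(U)=p(U)\le n\|h\|^2$. Taylor's theorem at $p_U$ now gives (5). ∎

### 5.3 Stability of the energy

Let $p=m/n$ be a distribution with $m$ integer valued. Put
$$b=\frac{q^u}n=\frac1{\theta_{k-u}}\le\frac13,\qquad e=\sum_xm(x)(m(x)-1),\qquad \omega=\frac{q^ke}{n^2},\qquad \delta=\min_Uq^k\|p-p_U\|^2.$$
By (2), $\ell=b+\omega$ and $\delta\le2\ell+2b\le4\ell$.

For $p_U$, we have $\beta_H=-b$ on the $1/b$ hyperplanes containing $U$, and $\beta_H=0$ on the others. Hence
$$W^*:=W(p_U)=L(b),\qquad\text{where } L(x)=t-\sum_{i=0}^{t-1}(1-x)^i.$$

**Lemma 7.** We have $|\beta_H|\le\ell$ for all $H$. The quantity $Z=\sum_H\beta_H^2(\beta_H+\ell)$ is therefore nonnegative, and it satisfies $\delta\le C(\omega+Z/\ell)$.

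*Proof.* Define $\varphi$ on vectors by $\varphi(0)=1$ and $\varphi(v)=1-m(\langle v\rangle)$ for $v\ne0$. Its Fourier transform equals $q^u$ at the trivial character. It equals $-n\beta_H$ at each of the $q-1$ nontrivial characters that are trivial on $H$.

Write $\varphi=\mathbf 1_S-\xi$, where $S=\{\varphi=1\}$ and $\xi\ge0$, and put $y=\sum_v\xi(v)$. Then $|S|=q^u+y$. Both $2y$ and $\|\xi\|^2$ are at most $(q-1)e\le n\omega$. Thus $n|\beta_H|\le q^u+2y\le n\ell$.

If $\omega\ge b/10$, then $\delta\le4\ell\le44\omega$ and we are done. So assume $\omega<b/10$, which gives $y\le q^u/20$.

Put $N(\varphi)=\sum_{v,w}\varphi(v)\varphi(w)\varphi(v+w)$. Fourier inversion gives
$$q^u\|\varphi\|^2-N(\varphi)=q^{-k}(q-1)n^3\sum_H\beta_H^2(b+\beta_H)\le n^2Z.$$
We also have $\|\varphi\|^2\ge|S|$ and $N(\varphi)\le N(\mathbf 1_S)+3y^2$. Let $K=|S|^2-N(\mathbf 1_S)$, the number of pairs in $S^2$ whose sum lies outside $S$. It follows that $K\le n^2Z+y|S|+3y^2$, and so
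$$K/|S|\le1.1\,n(\omega+Z/\ell).\tag6$$
If $K>|S|^2/100$, then $\delta\le4.4b\le4.4|S|/n\le440K/(n|S|)$, and (6) finishes the proof.

Otherwise we use a standard argument, in the spirit of Blum–Luby–Rubinfeld linearity testing and Freiman's $3/2$ theorem. Put $\tau(v)=|(S+v)\setminus S|$. This function is subadditive and invariant under nonzero scalars, and
$$\sum_{v\in S}\tau(v)=K,\qquad \sum_v(|S|-\tau(v))=|S|^2.$$
Let $S'=\{v\in S:\tau(v)\le|S|/20\}$ and $U=S'-S'$, so that $S'\subseteq U$. Then $|S\setminus S'|\le20K/|S|\le|S|/5$. Since $\tau\le|S|/10$ on $U$,
$$|U|\le\tfrac{10}9|S|<\tfrac32|S'|.$$

Let $x=v-w$ with $v,w\in S'$. Both $S'-v$ and $S'-w$ lie in $U$, so $|S'\cap(S'+x)|>|S'|/2$. Hence for $x,x'\in U$, the sets $S'+x$ and $S'+x'$ meet, which gives $x-x'\in U$. As $U$ is closed under scalars, it is a subspace.

Since $0.8q^u\le|U|<2q^u$, its dimension is $u$. In particular $|U|\le|S|$, so $|S\triangle U|\le2|S\setminus U|\le40K/|S|$. Finally,
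$$\delta\le\frac qn\|\varphi-\mathbf 1_U\|^2\le\frac{2q}n\bigl(|S\triangle U|+\|\xi\|^2\bigr),$$
and (6) completes the proof. ∎

**Lemma 8.** We have $W(p)-W^*\ge c\min(\ell,1)\,\delta$. If $t\ell\le1$, then $W(p)-W^*\ge ct^2(\omega+t\ell\delta)$.

*Proof.* We use a polynomial minorant, as in linear programming bounds for energy [9]. Write $W=\sum_H\beta_H^2g(\beta_H)$, where
$$g(x)=\sum_{i=0}^{t-2}(t-1-i)(1+x)^i.$$
On $[-1,\infty)$, the function $g$ is convex and at least $t-1$. Also $xg(-x)=L(x)$.

If $\ell>1$, then $W\ge(t-1)\ell$ and $W^*\le t-5/3$. So $W-W^*\ge2\ell/3\ge\delta/6$.

If $\ell\le1$, bound $g$ below by its tangent at $-\ell$. This gives
$$W-W^*\ge L(\ell)-L(b)+g'(-\ell)Z.$$
We have $L'\ge1$ on $[0,1]$ and $g'(-\ell)\ge1$. So the right side is at least $\omega+Z$, which is at least $c\ell\delta$ by Lemma 7.

If $t\ell\le1$, then $(1-\ell)^t\ge1/4$. Hence $L'\ge\frac14\binom t2$ on $[0,\ell]$, and $g'(-\ell)\ge\frac14\binom t3$. The right side is then at least $ct^2(\omega+tZ)$. To finish, note that $\omega+tZ\ge t\ell(\omega+Z/\ell)\ge ct\ell\delta$. ∎

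### 5.4 Completion of the proof

Replacing zero columns by copies of a nonzero column does not decrease $F_t$, and it produces a non-MacDonald matrix. So it suffices to consider distributions $p=m/n$ on points. Both $F_1=1$ and $F_2=1-\|p\|^2$ are maximized among these by $p_U$.

Let $t\ge3$. Suppose, for a contradiction, that $\delta>0$ and $F_t(p)\ge F_t(p_U)$, where $U$ attains $\delta$. By integrality, $\delta\ge q^k/n^2\ge1/P$.

**Step 1: $t\le k^2$.** Suppose $t>k^2$. We have $\sum_Hp(H)^t=q^{-t}(W(p)+P-t)$. A union bound gives, for every $H$,
$$p(H)^t\le1-F_t(p)\le1-F_t(p_U)\le q^{-t}(W^*+P-t)\le Pq^{-t}.$$
Thus $1+\beta^+\le q^{1/k}$. By (2), for large $k$ we get $p(H\cap H')\le2/(3q)$ whenever $H\ne H'$. Bonferroni's inequality and Lemma 8 then give
$$q^t\bigl(F_t(p_U)-F_t(p)\bigr)\ge W(p)-W^*-P^2(2/3)^t\ge cP^{-2}-P^2(2/3)^{k^2}>0.$$
This is a contradiction.

**Step 2: localization.** Let $\Omega$ be the convex set of distributions with $M\le P^{1/10}$ and $\ell\le P^{1/10}$. It contains $p_0$ and $p_U$, and Lemma 6 applies with $\varepsilon=k^6P^{-7/20}$. We claim that $p\in\Omega$.

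If not, the segment from $p_U$ to $p$ contains some $p'\in\Omega$ at which one of the two constraints is tight. By Lemma 4, $F_t(p')\ge F_t(p_U)$. So (4) gives
$$W(p')\le W^*+\Phi(p')-\Phi(p_U)\le k^2+1.$$
On the other hand, $W(p')\ge\ell(p')$. The term of $W$ with the largest $\beta_H$ also gives $W(p')\ge M(p')^{1/\theta_3}-1-qt$. One of these two lower bounds is exponential in $k$, a contradiction.

Now Lemma 8 and (5) give
$$c\min(\ell,1)\,\delta\le W(p)-W^*\le\Phi(p)-\Phi(p_U)\le Ck^6P^{-7/20}\delta.$$
Hence $t\ell\le1$ for large $k$, where from now on $\ell=\ell(p)$.

**Step 3: $u$ is bounded and no point is repeated.** Apply Lemma 6 to the convex set $\{p':\beta^+(p')\le\ell,\ \ell(p')\le\ell\}$. It contains $p_0$ and $p_U$, and it contains $p$ by Lemma 7. On this set $M\le\exp(\theta_3)$. The second part of Lemma 8 and (5) give
$$\omega+t\ell\delta\le Ct\sqrt{\ell/P}\;\delta.$$
Therefore $\ell\le C/P$. Since $\delta\le4\ell$, it follows that $\omega\le Ck^2/P^2$. But $\omega\ge e/P$, so $e=0$ for large $k$. Moreover, $\theta_u\le nb\le P\ell\le C$.

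Thus $p$ is uniform on the complement of a set $A$ of $\theta_u\le C$ points. Since $\delta>0$, the set $A$ is not the point set of a subspace.

**Step 4: bounded complements.** Let $f_j(i)$ be the probability that a fixed $i$-dimensional subspace and $t-j$ uniform points together span dimension $\min(t,k)$. Expanding $p=(P/n)(p_0-\mathbf 1_A/P)$ gives
$$\Big(\frac nP\Big)^tF_t(p)=\sum_{j=0}^t\binom tj\Big(\frac{-1}P\Big)^j\sum_{x\in A^j}f_j(\operatorname{rank}x).\tag7$$
The same formula holds for $p_U$, with the points of $U$ in place of $A$. The terms with $j\le2$ agree in the two expansions.

Put $\zeta=q^{-\max(t-k,0)}$. We claim that
$$0\le1-f_j(i)\le q^j\zeta,\qquad f_3(3)-f_3(2)\ge c\zeta.$$
For $t\le k$, the first bound is trivial, while $f_3(2)=0$ and $f_3(3)\ge\eta$. For $t>k$, the first bound is a union bound over hyperplanes. Also $f_3(3)-f_3(2)$ is at least the probability that going from dimension $3$ to dimension $k$ takes exactly $t-3$ draws. Placing all failures at the last stage bounds this below by $\eta\bigl((1-1/P)/q\bigr)^{t-k}$. This is at least $c\zeta$ because $t\le k^2$.

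Some line through two points of $A$ is not contained in $A$. So $A$ has strictly more independent triples than $U$, and the two have equally many triples of rank one. Subtracting the two versions of (7), we obtain
$$\Big(\frac nP\Big)^t\bigl(F_t(p_U)-F_t(p)\bigr)\ge\zeta\left(\frac{ct^3}{P^3}-\sum_{j\ge4}\Big(\frac{qt\theta_u}P\Big)^j\right).$$
The right side is positive for large $k$, since $t\le k^2$ and $\theta_u\le C$. This is the final contradiction.

So the MacDonald matrices maximize every $F_t$, and they are the only maximizers for $t\ge3$. By Section 2, the code and its dual are strongly optimal. Uniqueness for the code follows from $\mathbb E\,T_{\mathcal C}=k+\sum_{t\ge k}(1-F_t)$. Uniqueness for its dual follows from the term $t=3$ of (1). ∎
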